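\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{bm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\x}{\bm{x}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Rational points on random quartic surfaces]
{A short proof of the average asymptotic for rational points on quartic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zanoli's estimate for the mean number of rational
points of height at most $B$ on quartic surfaces of height at most $A$. An
elementary sumset argument bounds the number of quartic forms vanishing at a
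point in terms of the number of linear forms vanishing there. This inequality
replaces the analysis of the successive minima of a lattice of rank $34$, and
it reduces the error term $B^5/A^{13}$ to $B^4/A^{13}$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

We identify a form in four variables with its vector of coefficients, and we
write $\|\cdot\|$ for the Euclidean norm. A quartic surface
$V_F\subset\p^3$ over $\Q$ is then given by a primitive vector $F\in\Z^{35}$,
and a point $x\in\p^3(\Q)$ by a primitive vector $\x\in\Z^4$. Both vectors are
unique up to sign, and we use the heights $H(V_F)=\|F\|$ and $H(x)=\|\x\|$.
Let $\mathcal F_A$ be the set of quartic surfaces of height at most $A$, and
let $N_F(B)$ count the points of $V_F(\Q)$ of height at most $B$. This note
concerns the mean value
\[
    \mathbb E_A(N_F(B))
    :=\frac1{\#\mathcal F_A}\sum_{V_F\in\mathcal F_A}N_F(B).
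\]

In his work on random Fano hypersurfaces, Le Boudec
\cite[after Theorem~3]{LB} noted that this mean is asymptotic to
$c_4(\log B)/A$ when $B\to\infty$ and $B=o(A)$. Here
\[
    c_4:=\frac{C_{34}\,\zeta(35)\,\kappa}{2C_{35}\,\zeta(34)\,\zeta(4)},
    \qquad
    \kappa:=\int_{S^3}\frac{d\sigma(\bm t)}{\|\nu(\bm t)\|},
\]
where $C_m$ is the volume of the unit ball in $\R^m$, the vector
$\nu(\bm t)\in\R^{35}$ lists the quartic monomials in $\bm t$, and $\sigma$ is
Euclidean surface measure. Building on Browning--Le Boudec--Sawin \cite{BLS},
Zanoli \cite[Theorem~1.1]{Z} proved that for all $A,B\geq2$ the error is
\begin{equation}\label{eq:zanoli}
    O\left(\frac1A+\frac{B^2}{A^5}+\frac{B^5}{A^{13}}\right).
\end{equation}
Our purpose is to give a simpler proof of her theorem, which comes out in a
slightly stronger form.

\begin{theorem}\label{thm:main}
Uniformly for $A,B\geq2$,
\[
    \mathbb E_A(N_F(B))
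    =c_4\frac{\log B}{A}
    +O\left(\frac1A+\frac{B^2}{A^5}+\frac{B^4}{A^{13}}\right).
\]
\end{theorem}

\begin{corollary}[{\cite[Corollary~1.2]{Z}}]\label{cor:range}
We have $\mathbb E_A(N_F(B))\sim c_4(\log B)/A$ as $A,B\to\infty$ subject to
$B^2=o(A^4\log B)$.
\end{corollary}

As observed in \cite{Z}, the surfaces through a fixed rational line contribute
$\gg B^2/A^5$ to the mean, so this term has to be present.

The difficulty in Theorem~\ref{thm:main} comes from the points $\x$ for which
the lattice $\Lambda_{\x}$ of integral quartic forms vanishing at $\x$ is not
spanned by short vectors. To handle them, the proof of \eqref{eq:zanoli}
bounds the $20$th, $30$th and $34$th successive minima of $\Lambda_{\x}$ and
estimates the resulting lattice-point count in four ranges. It then needs the
distribution of the least heights of a line and of a plane through $\x$, which
rests on \cite[Lemmas~3.19 and~3.20]{BLS}.

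We compare quartic forms directly with linear forms. Let $Q(\x,T)$ and
$R(\x,T)$ count, respectively, the integral quartic and linear forms of norm at
most $T$ that vanish at $\x$, the zero form included. We show that
\begin{equation}\label{eq:key}
    Q(\x,T)\ll T^{22}R(\x,T)^4
\end{equation}
for every primitive $\x$ and every $T\geq1$. The reason is as follows. If few
linear forms vanish at $\x$, then the values of linear forms at $\x$ meet many
residue classes modulo the largest coordinate of $\x$. Each increase in the
degree multiplies the number of values by at least the number of these classes.
So quartic forms take many values at $\x$, and few of them can vanish there.
Once \eqref{eq:key} is known, a single bound for the fourth moment of $R(\x,T)$
controls the error, and that bound comes down to the convergence of
$\sum\|\bm b\|^{-5}$ over non-zero $\bm b\in\Z^4$.

The surrounding framework is taken from earlier work. The reduction to counting
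in $\Lambda_{\x}$ and the computation of the main term are Le Boudec's
\cite{LB}, and the division into good and bad points follows \cite{Z}. For good
points we multiply linear forms by monomials, as in \cite[Lemma~3.15]{BLS},
\cite[Lemma~2.4]{Z} and \cite[Lemma~2.1]{BZ}. Splitting into residue classes is
a familiar device in the study of sums of dilates \cite{Bu,BS}. Organizing a
count by the primitive lattice that the vectors span is also standard; compare
\cite{K} and \cite[Lemma~3.20]{BLS}.

For completeness we also recover the application made in \cite{Z}. Let $M(V)$
be the least height of a rational point of $V$, with $M(V)=\infty$ if there is
none.

\begin{theorem}[{\cite[Theorem~1.3]{Z}}]\label{thm:height}
If $\psi$ is a positive function with $\psi(u)=o(u^{5/2})$ as $u\to\infty$,
then the proportion of $V\in\mathcal F_A$ with $M(V)>\psi(H(V))$ tends to $1$
as $A\to\infty$.
\end{theorem}

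Section~\ref{sec:geometry} contains the proofs of \eqref{eq:key} and of the
fourth-moment bound. Theorem~\ref{thm:main} and Corollary~\ref{cor:range} are
deduced in Section~\ref{sec:moment}, and Theorem~\ref{thm:height} in
Section~\ref{sec:height}.

\section{Geometry of numbers}\label{sec:geometry}

All our lattices have rank at most $35$, and all implied constants are
absolute. We write $\mathcal B(T)$ for the closed ball of radius $T$ about the
origin, and $\mathcal P(X)$ for the set of primitive $\x\in\Z^4$ with
$\|\x\|\leq X$. A lattice $L\subset\Z^n$ is \emph{primitive} if it contains
every integer point of its real span. The lattice of integer vectors orthogonal
to $L$ is denoted by $L^\perp$, and the zero lattice has determinant $1$.

We quote only two classical facts. First, every primitive lattice $L$ satisfies
\begin{equation}\label{eq:orthogonal}
    \det L^\perp=\det L
\end{equation}
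(see \cite[Corollary of Lemma~1]{S}). Second, by Hermite's theorem, every
lattice $L$ has a basis $\bm b_1,\dots,\bm b_r$ with
\begin{equation}\label{eq:hermite}
    \|\bm b_1\|\cdots\|\bm b_r\|\ll\det L
\end{equation}
(see \cite[Proposition~1.6]{LLL}). The following volume estimate is also well
known.

\begin{lemma}\label{lem:count}
If a lattice $L$ of rank $r\geq1$ contains $r$ independent vectors of norm at
most $Y$, then for $T\geq Y$ we have
\[
    \#(L\cap\mathcal B(T))
    =\frac{T^r}{\det L}\left(C_r+O\left(\frac YT\right)\right).
\]
\end{lemma}

\begin{proof}
We work in the real span of $L$. Every point lies within $rY$ of $L$, so the
Voronoi cell of the origin, which has volume $\det L$, is contained in
$\mathcal B(rY)$. Its translates by the points of $L\cap\mathcal B(T)$
therefore lie in $\mathcal B(T+rY)$, and they cover $\mathcal B(T-rY)$ if
$T>rY$. Comparing volumes gives the result.
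\end{proof}

For subsets $W,W'$ of an abelian group and $u\in\Z$, we write $W+W'$ for the
sumset and $uW=\{uw:w\in W\}$ for the dilate.

\begin{lemma}\label{lem:dilates}
Let $q\geq1$ and $u_1,\dots,u_k$ be integers with
$\gcd(q,u_1,\dots,u_k)=1$. Then every non-empty $W\subset\Z/q\Z$ satisfies
\[
    \#(u_1W+\dots+u_kW)\geq\#W.
\]
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being clear. Write $q=q_1q_2$, where
$q_1$ is the largest divisor of $q$ coprime to $u_1$. Every prime factor of
$q_2$ divides $u_1$, so $\gcd(q_2,u_2,\dots,u_k)=1$ and
$\Z/q\Z=\Z/q_1\Z\times\Z/q_2\Z$.

Suppose that the first coordinate takes $m$ values on $W$. Choose $W'\subset W$
on which it is constant, with $\#W'\geq\#W/m$. The first coordinate is then
constant on $U=u_2W'+\dots+u_kW'$, and the induction hypothesis modulo $q_2$
gives $\#U\geq\#W'$. Since $u_1$ is a unit modulo $q_1$, the first coordinate
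takes $m$ values on $u_1W$. Hence $u_1W+U$ contains $m$ disjoint translates of
$U$, and so has at least $\#W$ elements.
\end{proof}

We can now prove \eqref{eq:key}.

\begin{lemma}\label{lem:key}
For every primitive $\x\in\Z^4$ and every $T\geq1$,
\[
    R(\x,T)\gg\frac{T^3}{\|\x\|}
    \qquad\text{and}\qquad
    Q(\x,T)\ll T^{22}R(\x,T)^4.
\]
\end{lemma}

\begin{proof}
Put $R=R(\x,T)$, and order the coordinates so that $q:=|x_0|=\max_i|x_i|$.
Define sets of integers by
\[
    W_0=\Z\cap[0,T/2],
    \qquad
    W_{j+1}=x_0W_j+x_1W_j+x_2W_j+x_3W_j,
\]
and let $w$ be the number of residue classes modulo $q$ that $W_1$ meets.

The box $W_0^4$ has diameter at most $T$, so the map
$\bm a\mapsto\bm a\cdot\x$ from $W_0^4$ onto $W_1$ has fibres of size at most
$R$. Also, $W_1$ lies in an interval of length $2Tq$, so it has at most $2T+1$
elements in each class modulo $q$. Thus
\begin{equation}\label{eq:linear-values}
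    \#W_1\gg\frac{T^4}{R},
    \qquad
    w\gg\frac{T^3}{R}.
\end{equation}
The first assertion follows, since $w\leq q\leq\|\x\|$.

Suppose that $W_j$ meets at least $w$ classes modulo $q$. As $\x$ is primitive,
Lemma~\ref{lem:dilates} shows that $x_1W_j+x_2W_j+x_3W_j$ does too. Since
$x_0W_j\subset q\Z$, the set $W_{j+1}$ contains $w$ translates of $x_0W_j$
lying in distinct classes. So $W_{j+1}$ again meets at least $w$ classes, and
$\#W_{j+1}\geq w\,\#W_j$. Taking $j=1,2,3$ and using \eqref{eq:linear-values},
we find that
\[
    \#W_4\geq w^3\,\#W_1\gg\frac{T^{13}}{R^4}.
\]

By induction and the triangle inequality, each element of $W_j$ is the value at
$\x$ of an integral form of degree $j$ and norm at most $4^jT$. For each
$v\in W_4$, fix such a quartic form $G_v$. As $F$ runs over the forms counted
by $Q(\x,T)$ and $v$ runs over $W_4$, the forms $F+G_v$ are distinct, because
evaluation at $\x$ recovers $v$. They all lie in
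$\Z^{35}\cap\mathcal B(257T)$. Hence $Q(\x,T)\,\#W_4\ll T^{35}$, which gives
the second assertion.
\end{proof}

\begin{remark}
The exponent $22$ cannot be lowered. If $\x=(1,t,t^2,t^3)$ with an integer
$t>T$, then $R(\x,T)=1$. On the other hand $Q(\x,T)\gg T^{22}$, since the
quartic forms vanishing on the twisted cubic make up a fixed lattice of rank
$35-13=22$.
\end{remark}

Let $\eta(\x)$ be the least real number such that three independent integral
linear forms of norm at most $\eta(\x)$ vanish at $\x$.

\begin{lemma}\label{lem:moment}
For all $X,T\geq1$,
\[
    \sum_{\substack{\x\in\mathcal P(X)\\ \eta(\x)>T}}R(\x,T)^4
    \ll T^8X^2+X^4.
\]
\end{lemma}

\begin{proof}
Given $\x$ in the sum, let $L\subset\Z^4$ be the primitive lattice with the
same real span as the forms counted by $R(\x,T)$. Its rank $r$ is at most $2$,
and $\x\in L^\perp$. Lemmas~\ref{lem:key} and~\ref{lem:count} give
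\[
    \frac{T^3}{X}\ll R(\x,T)\ll\frac{T^r}{\det L},
\]
the upper bound being trivial if $r=0$. In particular
$\det L^\perp=\det L\ll X$. Non-zero integer vectors have norm at least $1$, so
by \eqref{eq:hermite} the lattice $L^\perp$ has a basis of vectors of norm
$O(X)$. By Lemma~\ref{lem:count}, each $L$ therefore arises from
$O(X^{4-r}/\det L)$ vectors $\x$. Grouping the terms according to $L$, and then
choosing for each $L$ a basis as in \eqref{eq:hermite}, we see that the sum is
\[
    \ll\sum_{r=0}^2T^{4r}X^{4-r}
        \sum_{\operatorname{rank}L=r}\frac1{(\det L)^5}
    \ll\sum_{r=0}^2T^{4r}X^{4-r}
        \Biggl(\,\sum_{\bm b\in\Z^4\setminus\{\bm0\}}
        \frac1{\|\bm b\|^5}\Biggr)^{r}.
\]
The series over $\bm b$ converges, and $T^4X^3\leq T^8X^2+X^4$.
\end{proof}

\section{The first moment}\label{sec:moment}

For primitive $\x$, the vector $\nu(\x)$ has the $x_i^4$ among its coordinates
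and so is primitive as well. By \eqref{eq:orthogonal}, the lattice
$\Lambda_{\x}=(\Z\nu(\x))^\perp$ has rank $34$ and determinant
$\|\nu(\x)\|\asymp\|\x\|^4$. The main term will come from the estimate
\begin{equation}\label{eq:weighted}
    S(B):=\sum_{\x\in\mathcal P(B)}\frac1{\|\nu(\x)\|}
    =\frac{\kappa}{\zeta(4)}\log B+O(1).
\end{equation}
To verify it, note that $f=1/\|\nu\|$ is smooth away from the origin and
homogeneous of degree $-4$. It therefore varies by $O(\|\bm z\|^{-5})$ on the
unit cube centred at a non-zero $\bm z\in\Z^4$. These errors are summable, and
the cubes meeting a sphere about the origin contribute $O(1)$, so for $Z\geq1$
we have
\[
    \sum_{0<\|\bm z\|\leq Z}f(\bm z)
    =\int_{1\leq\|\bm y\|\leq Z}f(\bm y)\,d\bm y+O(1)
    =\kappa\log Z+O(1).
\]
M\"obius inversion gives
$S(B)=\sum_{k\leq B}\mu(k)k^{-4}(\kappa\log(B/k)+O(1))$, and
\eqref{eq:weighted} follows.

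We first count all integral quartic forms, primitive or not. Let $T\geq1$ and
$B\geq2$. Call $\x$ \emph{good} if $\eta(\x)\leq T$ and \emph{bad} otherwise,
and write accordingly
\[
    \sum_{\x\in\mathcal P(B)}Q(\x,T)=M^{(1)}(T,B)+M^{(2)}(T,B).
\]

\subsection*{The good contribution}

Take independent integral linear forms $\ell_1,\ell_2,\ell_3$ of norm at most
$\eta(\x)$ that vanish at $\x$. Their products with the cubic monomials lie in
$\Lambda_{\x}$ and also have norm at most $\eta(\x)$. These products span a
space of dimension $34$, because the quotient of $\R[X_0,\dots,X_3]$ by
$(\ell_1,\ell_2,\ell_3)$ is a polynomial ring in one variable. For good $\x$ we
may thus apply Lemma~\ref{lem:count} to $\Lambda_{\x}$ with $Y=\eta(\x)$, and
we obtain
\[
    M^{(1)}(T,B)=C_{34}T^{34}S(B)
    +O\Biggl(T^{33}\sum_{\x\in\mathcal P(B)}\frac{\eta(\x)}{\|\x\|^4}\Biggr).
\]
Here the error term also covers the inclusion of the bad vectors in $S(B)$,
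since they satisfy $T^{34}<T^{33}\eta(\x)$.

Let $X\geq1$ and $Y\geq X^{1/2}$. By Lemma~\ref{lem:key} we have
$R(\x,Y)\gg Y^3/X$ on $\mathcal P(X)$, so Lemma~\ref{lem:moment} yields
\[
    \#\{\x\in\mathcal P(X):\eta(\x)>Y\}
    \ll\frac{X^4}{Y^{12}}\left(Y^8X^2+X^4\right)
    \ll\frac{X^6}{Y^4}.
\]
Using the trivial bound $O(X^4)$ for smaller $Y$ and integrating, we get
\[
    \sum_{\x\in\mathcal P(X)}\eta(\x)
    \ll X^{9/2}+\int_{X^{1/2}}^\infty\frac{X^6}{Y^4}\,dY
    \ll X^{9/2}.
\]
The sum of $\eta(\x)/\|\x\|^4$ over $X/2<\|\x\|\leq X$ is therefore
$O(X^{1/2})$. Summing over $X=B,B/2,\dots$ gives
\begin{equation}\label{eq:good}
    M^{(1)}(T,B)=C_{34}T^{34}S(B)+O\bigl(T^{33}B^{1/2}\bigr).
\end{equation}

\subsection*{The bad contribution}

Lemmas~\ref{lem:key} and~\ref{lem:moment} give at once
\begin{equation}\label{eq:bad}
    M^{(2)}(T,B)
    \ll T^{22}\sum_{\substack{\x\in\mathcal P(B)\\ \eta(\x)>T}}R(\x,T)^4
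    \ll T^{30}B^2+T^{22}B^4.
\end{equation}

\subsection*{Completion of the proof}

Let $\mathcal N$ be the number of pairs $(F,\x)$ with $F$ primitive,
$\|F\|\leq A$, $\x\in\mathcal P(B)$ and $F(\x)=0$. Allowing for signs, we have
$\mathbb E_A(N_F(B))=\mathcal N/(4\,\#\mathcal F_A)$. We apply M\"obius
inversion, using \eqref{eq:good} and \eqref{eq:bad} with $T=A/k$. Removing the
zero form costs $O(B^4)$ for each $k$, which the bound in \eqref{eq:bad}
absorbs. Hence
\begin{align*}
    \mathcal N
    &=\sum_{k\leq A}\mu(k)\sum_{\x\in\mathcal P(B)}\bigl(Q(\x,A/k)-1\bigr)\\
    &=\frac{C_{34}}{\zeta(34)}A^{34}S(B)
    +O\bigl(A^{33}B^{1/2}+A^{30}B^2+A^{22}B^4\bigr),
\end{align*}
where completing the series $\sum\mu(k)k^{-34}$ costs only $O(A\log B)$. In the
same way, Lemma~\ref{lem:count} for the lattice $\Z^{35}$ gives
\begin{equation}\label{eq:family}
    \#\mathcal F_A
    =\frac{C_{35}}{2\zeta(35)}A^{35}\left(1+O\left(\frac1A\right)\right).
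\end{equation}
We divide, insert \eqref{eq:weighted}, and use $\log B\ll B^{1/2}$ to conclude
that
\[
    \mathbb E_A(N_F(B))
    =c_4\frac{\log B}{A}
    +O\left(\frac1A+\frac{B^{1/2}}{A^2}+\frac{B^2}{A^5}
    +\frac{B^4}{A^{13}}\right).
\]
The second error term is at most the first if $B\leq A^2$, and at most the
third otherwise. Theorem~\ref{thm:main} follows.

Under the hypothesis of Corollary~\ref{cor:range} we have $B\ll A^3$, so that
$B^4/A^{13}\ll1/A$. Both $1/A$ and $B^2/A^5$ are then $o((\log B)/A)$, which
proves the corollary. \qed

\section{Minimal height of a rational point}\label{sec:height}

The deduction is the same as in \cite{LB} and \cite{Z}.

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Let $0<\varepsilon<1$ and $B=\varepsilon A^{5/2}$. When $A$ is large, we have
$\psi(u)\leq B$ for $A^{1/2}\leq u\leq A$. So a surface $V_F\in\mathcal F_A$
with $M(V_F)\leq\psi(H(V_F))$ either has height below $A^{1/2}$ or has
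$N_F(B)\geq1$. By \eqref{eq:family} and Theorem~\ref{thm:main}, the proportion
of such surfaces is
\[
    \ll A^{-35/2}+\mathbb E_A(N_F(B))\ll\frac{\log A}{A}+\varepsilon^2.
\]
We let $A\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\end{document}
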